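\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{subsection}
\newcommand\bC{\mathbb C}\newcommand\bR{\mathbb R}\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}\newcommand\bH{\mathbb H}\newcommand\CH{\mathcal H}
\newcommand\al{\alpha}\newcommand\om{\omega}\newcommand\la{\lambda}\newcommand\ep{\epsilon}
\newcommand\fp{\mathfrak p}\newcommand\bq{\mathbf q}
\newcommand\sn{\mathsf n}\newcommand\sd{\mathsf d}\newcommand\sh{\mathsf h}
\newcommand\wti{\widetilde}
\DeclareMathOperator\Ad{Ad}\DeclareMathOperator\End{End}\DeclareMathOperator\Hom{Hom}
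\DeclareMathOperator\Out{Out}\DeclareMathOperator\Spec{Spec}\DeclareMathOperator\ord{ord}
\DeclareMathOperator\gr{gr}\DeclareMathOperator\lct{lct}\DeclareMathOperator\rk{rk}
\DeclareMathOperator\dv{div}\DeclareMathOperator\codim{codim}\DeclareMathOperator\ini{in}

\begin{document}
\title{Automorphisms and star operations of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphisms of the graded and the affine Hecke algebras attached to an irreducible root system. This classifies their star operations up to inner twist, with no condition on filtrations or on the finite Hecke algebra. We show that the classification of admissible star operations by Barbasch and Ciubotaru, and their conjecture for affine Hecke algebras, fail as stated. We prove both in corrected form, the conjecture for every root datum.
\end{abstract}

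\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two star operations (conjugate-linear involutive anti-automorphisms) are used in the study of unitary modules for affine Hecke algebras. The operation $\star$ is inherited from $p$-adic groups, while $\bullet$ plays the part of the compact form in \cite{ALTV}. Barbasch and Ciubotaru considered the question of whether there are others. According to \cite[Proposition 3.4.3]{BC1}, quoted in \cite{BC2}, a graded Hecke algebra with simple root system has no other star operation that is filtered and inverts the elements of the Weyl group $W$. The analogue for affine Hecke algebras is \cite[Conjecture 2.4.2]{BC1}. (We use the numbering of the arXiv version.)

In this paper we classify all star operations, by computing the automorphism groups. The results are as follows.

\subsection{} Both statements of \cite{BC1} need a correction. Twisting $\bullet$ or $\star$ by central units of the finite Hecke algebra produces infinitely many admissible star operations, see Example \ref{ex:counter}. The best one can ask for is therefore uniqueness up to inner twist, as the abstract of \cite{BC1} suggests. Corollary \ref{c:conj} proves the conjecture in this form, for every root datum and every parameter set.

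\subsection{} For the graded Hecke algebra $\bH$ of an irreducible finite Coxeter group, with arbitrary complex parameters, we prove that \emph{every automorphism is the product of an inner automorphism and one that is linear in the Drinfeld generators}, Theorem \ref{t:graded}. The group $\Out(\bH)$ is finite, except in a short list of degenerate cases where $\bH$ is a skew group algebra. Outside this list, every star operation that inverts the elements of $W$, filtered or not, is an inner twist of $\bullet$ or $\star$. The admissible ones fall into exactly $2^{|\widehat W|-1}$ or $2^{|\widehat W|}$ classes, Theorem \ref{t:graded-star}. In section \ref{sec:conj} we show that inner twisting cannot be replaced by conjugation.

\subsection{} For the affine Hecke algebra $\CH$ of a root datum with irreducible root system, and positive or generic parameters, we prove that \emph{every automorphism is the product of an inner automorphism and one that preserves the Bernstein subalgebra}, and we compute $\Out(\CH)$, Theorem \ref{t:affine}. The consequence for star operations is Theorem \ref{t:affine-star}. One degenerate family in type $B$ is excluded. For positive parameters it reduces to a case that is covered, Remark \ref{r:deg}. For its generic version, and for reducible root systems, we obtain only the results of section \ref{sec:central}.

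\subsection{} The closest earlier results we know concern automorphisms that are the identity on the commutative subalgebra, see \cite[section 3.1]{AO} and \cite{AMS}. We regard the Hecke algebra as an order over its center. Its local description, Lemma \ref{l:local}, is a variant of the residue construction of \cite{GKV}, and the passage from central automorphisms to divisors is classical \cite{Re}. The use of the discriminant to control automorphisms comes from \cite{CPWZ}; see \cite{GKM} for skew group algebras. To control the action on the center we combine the discriminant with a volume form, as in the canonical divisor of an order \cite{CI}, and study the valuations along which the result has a logarithmic pole. The idea that such valuations are intrinsic is that of the skeleton in \cite{KS}.

\section{Star operations and the center}\label{sec:2}

\subsection{The Hecke algebras}\label{sec:def}
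Let $R\neq\emptyset$ be a reduced root system with simple roots $\Pi$, Weyl group $W$ and longest element $w_0$. We treat three algebras together. Each is built from the coordinate ring $A$ of a $W$-variety $Y$, from $W$-invariant parameters, and from elements $n_\al,d_\al\in A$, $\al\in R$.

\begin{enumerate}
\item[(G)] $R$ lies in a real vector space $V$ and need not be crystallographic. We have $A=S(V_\bC)$, $Y=V_\bC^\vee$, $k_\al\in\bC$, and
\[q_\al=1,\qquad n_\al=\al-k_\al,\qquad d_\al=\al.\]
\item[(A)] $(X,R,X^\vee,R^\vee,\Pi)$ is a based root datum, $A=\bC[X]$ has basis $\theta_x$, and $Y=\Hom(X,\bC^\times)$. Call $\al$ \emph{special} if $\al^\vee\in2X^\vee$. The parameters are real numbers $q_\al>0$, together with factorizations $q_\al=a_\al b_\al$, $a_\al,b_\al>0$, for special $\al$. We set
\begin{align*}
n_\al&=q_\al-\theta_\al,& d_\al&=1-\theta_\al&&(\al\text{ not special}),\\
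n_\al&=(a_\al-\theta_\al)(b_\al+\theta_\al),& d_\al&=1-\theta_{2\al}&&(\al\text{ special}).
\end{align*}
\item[(A$_\bq$)] The same as (A), over $\bC[\bq^{\pm1}]$, with $q_\al=\bq^{2\la(\al)}$, $a_\al=\bq^{\la(\al)+\la^*(\al)}$ and $b_\al=\bq^{\la(\al)-\la^*(\al)}$ for integers $\la(\al),\la^*(\al)\ge0$. Here $Y$ has an extra factor $\bC^\times$, and all maps are required to fix $\bq$.
\end{enumerate}

Let $H_W$ be the finite Hecke algebra, with basis $T_w$ and relations $(T_s-q_\al)(T_s+1)=0$ for $s=s_\al$, $\al\in\Pi$. The Hecke algebra is $H=A\otimes H_W$, with
\begin{equation}\label{e:rel}
fT_s-T_s\,s(f)=(f-s(f))\,(q_\al-n_\al/d_\al),\qquad f\in A.
\end{equation}
Its center is $Z=A^W$ \cite{L}. We write $\bH$ and $t_w$ in case (G), and $\CH$ in the other cases. Let $K\subset F$ be the fraction fields of $Z\subset A$, and $\pi:Y\to\Spec Z$ the quotient map.

If $\al\in2X$, replacing $\al$ by the special root $\al/2$ with $a=b=q_\al^{1/2}$ does not change $\CH$. \emph{We therefore assume that all roots are primitive in $X$.}

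By \eqref{e:rel}, a one-dimensional $H$-module is a character of $H_W$ together with a point $y\in Y$ such that, for all $\al\in\Pi$,
\begin{equation}\label{e:onedim}
n_\al(y)=0\ \text{ if }T_{s_\al}\mapsto q_\al,\qquad n_{-\al}(y)=0\ \text{ if }T_{s_\al}\mapsto-1.
\end{equation}

\subsection{Star operations}
Whenever star operations are discussed in case (G), we take $k$ real. The operation $\bullet$ sends $T_w$ to $T_{w^{-1}}$ and fixes $V$, respectively all $\theta_x$. If $\delta$ is the automorphism of $H$ induced by $-w_0$, then $\star=\Ad(T_{w_0})\circ\delta\circ\bullet$.

\begin{definition}
A star operation $\kappa$ is \emph{normalized} if $\kappa(T_w)=T_{w^{-1}}$ for all $w\in W$. An \emph{inner twist} of $\kappa$ is a map $\Ad(u)\circ\kappa$ with $u\in H^\times$.
\end{definition}

The algebra $\bH$ is filtered by the degree in $A$. A star operation of $\bH$ is \emph{admissible} in \cite{BC1} if it is normalized and filtered; an automorphism is admissible if it fixes $W$ and is filtered. In case (A$_\bq$), admissible means normalized and compatible with certain two-sided ideals. Inner automorphisms preserve these ideals.

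\begin{example}\label{ex:counter}
Let $u$ be an invertible central element of $H_W$ with $u^\bullet=u$. Then $\Ad(u)\circ\bullet$ is an admissible star operation that agrees with $\bullet$ on $Z$. It equals $\bullet$ only if $u\in Z$, that is, only if $u$ is a scalar. The same holds for $\star$.

In case (A$_\bq$) with some $q_\al\ne1$, the choice $u=T_{w_0}^{2m}$, $m\neq0$, contradicts \cite[Conjecture 2.4.2]{BC1}. In case (G), every root system gives counterexamples to \cite[Proposition 3.4.3]{BC1}. For instance, in type $A_1$ with $t\om+\om t=2$, the element $\wti\om=\om-t$ anticommutes with $t$, and $u=2+t$ gives
\[\kappa(t)=t,\qquad \kappa(\wti\om)=\tfrac13(5+4t)\,\wti\om .\]
The gap is in the proof of \cite[Lemma 3.4.2]{BC1}. The identity $\sum (f_x\circ f_y)(\om)t_{xy}=\om$ used there does not force the individual terms with $xy\neq1$ to vanish.
\end{example}

\subsection{The polynomial module}
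Identify $A$ with the module induced from the character $T_{s_\al}\mapsto q_\al$ of $H_W$. On $A$, and on $F$, the simple generators act by
\begin{equation}\label{e:poly}
T_{s_\al}=q_\al-n_\al\partial_\al,\qquad \partial_\al=d_\al^{-1}(1-s_\al).
\end{equation}
Put
\[\sn=\prod_{\al>0}n_\al,\qquad \sd=\prod_{\al>0}d_\al,\qquad D=\prod_{\al\in R}n_\al,\qquad\Delta=\prod_{\al\in R}d_\al.\]
An element of $W\setminus\{1\}$ that fixes a divisor of $Y$ pointwise is a reflection, and $d_\al$ is a reduced equation of the fixed locus of $s_\al$. So $\pi$ ramifies, with index $2$, exactly along $\sd=0$, and $\sd$ generates the different.

The displayed factors of the $n_\al$ are prime in $A$. Let $J$ be the set of their $W$-orbits: there is one for each orbit of nonspecial roots and two for each orbit of special roots. For $j\in J$, let $\sn_j$ and $D_j$ be the products of the factors of type $j$ in $\sn$ and in $D$. Call $j$ \emph{trivial} if these factors divide $\sd$. This means $k_\al=0$ in case (G), and otherwise that the relevant $q_\al$, $a_\al$ or $b_\al$ equals $1$. The divisor of $D_j$ on $Y$ is one $W$-orbit, with multiplicity $2$ if $j$ is trivial and $1$ if not. Hence the ideals $\fp_j=D_jZ$ are distinct primes, and $D=\prod D_j$ is reduced in $Z$.

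\begin{lemma}\label{l:local}
The action on $F$ identifies $H\otimes_ZK$ with $\End_K(F)$, and $H=\bigcap H_\fp$, where $\fp$ runs over the height one primes of $Z$.
\begin{enumerate}
\item If $D\notin\fp$, then $H_\fp=\End_{Z_\fp}(A_\fp)$.
\item If $D\in\fp$, then $A_\fp\supsetneq\sn A_\fp\supsetneq\fp A_\fp$, and $H_\fp$ is the stabilizer of this chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=|W|$, and let $f_1,\dots,f_m$ be a basis of $A_\fp$ over $Z_\fp$. Evaluation on this basis identifies $E=\End_{Z_\fp}(A_\fp)$ with the left $A_\fp$-module $A_\fp^m$. The square of $\det(wf_i)$ is the discriminant, which is the norm of $\sd$. So $\det(wf_i)=\sd^{m/2}$ up to a unit.

By \eqref{e:poly}, $T_w$ is $\prod(n_\al/d_\al)\,w$ plus an $F$-combination of shorter elements of $W$, the product being over $\al>0$ with $w^{-1}\al<0$. Each positive root occurs for half of the $w$. Hence $\det(T_wf_i)=\sn^{m/2}$ up to a unit. The norm of $\sn$ is $D^{m/2}$, so $H_\fp$ embeds in $E$ with colength $\frac14m^2\ord_\fp D$. This proves the first assertion and (1).

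For $\al\in\Pi$ the element $\sn/n_\al$ is $s_\al$-invariant, so $n_\al\partial_\al(\sn f)=\sn\,\partial_\al(n_\al f)$. Thus $H$ preserves $\sn A$. If $D\in\fp$, then $\sn A_\fp/\fp A_\fp$ has codimension $m/2$ in $A_\fp/\fp A_\fp$. Its stabilizer in $E$ has colength $m^2/4$, and (2) follows. Finally $H\cong A^m$ is a reflexive module over the normal domain $Z$, so $H=\bigcap H_\fp$.
\end{proof}

The $H_\fp$-stable lattices in $F$ are therefore the $\fp^iA_\fp$, $i\in\bZ$, together with the $\fp^i\sn A_\fp$ when $D\in\fp$. The $\fp_j$ are the primes at which $H$ is not a maximal order. Consequently every automorphism $\phi$ of $H$ permutes the $\fp_j$, and
\begin{equation}\label{e:disc}
\phi(D)\in Z^\times D.
\end{equation}

\subsection{Central automorphisms}\label{sec:central}
Call an automorphism of $H$ \emph{central} if it is the identity on $Z$. By the Skolem--Noether theorem it equals $\Ad(u)$ for some $u\in GL_K(F)$, unique up to $K^\times$. Such a $u$ shifts the chain of stable lattices at each $\fp$. Conversely, any $u$ that does so normalizes $H$.

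Put $\nu_\fp(u)=i$ if $uA_\fp=\fp^iA_\fp$, and $\nu_\fp(u)=i+\frac12$ if $D\in\fp$ and $uA_\fp=\fp^i\sn A_\fp$. Then $\nu(u)=\sum\nu_\fp(u)\fp$ is additive in $u$, and it equals $\dv u$ for $u\in K^\times$. By Lemma \ref{l:local},
\begin{equation}\label{e:nu}
u\in H^\times\iff\nu(u)=0.
\end{equation}
Let $e=\sum_{w\in W}T_w$.

\begin{theorem}\label{t:central}
A central automorphism of $H$ that permutes the $T_{s_\al}$, $\al\in\Pi$, equals $\Ad(u)$ for a unique $u\in H^\times$ with $ue=e$.
\end{theorem}

\begin{proof}
Write the automorphism as $\Ad(u)$ with $u\in GL_K(F)$. By \eqref{e:poly}, the common kernel of the $T_{s_\al}-q_\al$ on $F$ is $K$. It is preserved by $u$, so there is a unique scaling of $u$ with $u(1)=1$. The operator $e$ has image $K$, so this condition is equivalent to $ue=e$. Now $uA=uH\cdot1=Hu\cdot1=A$, and \eqref{e:nu} applies.
\end{proof}

\begin{corollary}\label{c:conj}
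Let $\kappa_0$ be $\bullet$ or $\star$, for an arbitrary root datum or root system. The map $u\mapsto\Ad(u)\circ\kappa_0$ is a bijection from
\[\{u\in H^\times:\ u\text{ commutes with }H_W,\ ue=e,\ \kappa_0(u)=u\}\]
onto the set of normalized star operations that agree with $\kappa_0$ on $Z$.
\end{corollary}

\begin{proof}
Theorem \ref{t:central} applied to $\kappa\circ\kappa_0$ gives $\kappa=\Ad(u)\circ\kappa_0$, with a unique $u$ satisfying the first two conditions. Then $\kappa_0(u)e=\kappa_0(eu)=e$, and $\kappa^2=\Ad(u\,\kappa_0(u)^{-1})$. By uniqueness, $\kappa^2=1$ if and only if $\kappa_0(u)=u$.
\end{proof}

\subsection{Irreducible root systems}\label{sec:irr}
Assume that $R$ is irreducible. In the affine cases, special roots occur only when $R$ has type $B_r$, $r\ge1$, and $X=\bZ^r\oplus X^W$. They are then the short roots $\pm e_i$. We write $a,b$ for their parameters and $q$ for the parameter of the long roots.

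\begin{definition}
$\CH$ is \emph{degenerate} if special roots occur, $(a,b)\ne(1,1)$, and either $r=1$ or $q=1$.
\end{definition}

Fix a $W$-invariant inner product on the span of $R$ and on its dual, extended bilinearly. If $R$ has two orbits $R_1,R_2$, let $\rho_i$ be the sum of the fundamental coweights for $\Pi\cap R_i$. Since $\langle\rho_1,\rho_2\rangle>0$, a comparison of squared lengths shows that
\begin{equation}\label{e:length}
k_1\rho_1+k_2\rho_2\ \text{ and }\ -k_1\rho_1+k_2\rho_2\ \text{ are not $W$-conjugate if }k_1k_2\ne0.
\end{equation}
Let $\mathcal D$ be the group generated by the divisors of $\Spec Z$, by the $\frac12\fp_j$ with $j$ trivial, and by $\frac12\sum_{j\in J}\fp_j$.

\begin{proposition}\label{p:outcent}
In the affine cases, assume that $\CH$ is not degenerate. Then $\nu$ identifies the group of central automorphisms modulo inner ones with $\mathcal D/\dv K^\times$. Every class contains an automorphism $\Ad(f)$ or $\Ad(fw_0)$ with $f\in F^\times$, and these preserve $A$.
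\end{proposition}

\begin{proof}
The map is injective by \eqref{e:nu}. Since $A$ is factorial, a divisor of $\Spec Z$ pulls back to the divisor of some $f\in F^\times$, and $\nu(f)$ is the given divisor. If $j$ is trivial, then $\sn_j^2A=D_jA$, so $\nu(\sn_j)=\frac12\fp_j$. The operator $\sn w_0$ maps $A$ to $\sn A$ and $\sn A$ to $DA$, so $\nu(\sn w_0)=\frac12\sum\fp_j$. Thus all of $\mathcal D$ is attained by elements of the stated form.

Suppose $\nu(u)\notin\mathcal D$. After multiplying $u$ by such elements, we have $uA=\sn_IA$, where $\sn_I=\prod_{j\in I}\sn_j$ and $I$ is a nonempty proper subset of the nontrivial indices. By nondegeneracy there are nontrivial indices $j\in I$ and $j'\notin I$ attached to different orbits of roots, say $R_1$ and $R_2$. Choose $y\in Y$ at which, for each simple $\al$, the factor of $n_\al$ of type $j$ or $j'$ vanishes. In case (A$_\bq$) take $\bq(y)=2$.

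The maximal ideal $\mathfrak m_y$ is an $H$-submodule of $A$ of codimension one. Its image under $u$ is a submodule $\sn_I\mathfrak m_{y'}$ of $\sn_IA$, with $\pi(y')=\pi(y)$. Write $n_\al=n_\al'n_\al''$, where $n'_\al$ collects the factors of type in $I$. For $\al\in\Pi$,
\[\sn_I^{-1}\circ n_\al\partial_\al\circ\sn_I=n''_\al n'_{-\al}\,\partial_\al+n_\al''\,\partial_\al(n'_\al).\]
The set $\partial_\al(\mathfrak m_{y'})$ contains a unit, so $n''_\al n'_{-\al}$ vanishes at $y'$.

In case (G) this gives $y=k_1\rho_1+k_2\rho_2$ and $y'=-k_1\rho_1+k_2\rho_2$ on the span of $R$, contrary to \eqref{e:length}. In the affine cases the same holds for $\log|y|$ and $\log|y'|$, with $k_1,k_2$ the logarithms of the parameters of $j,j'$. Here, if there are special roots, the vanishing factor has the same type at $y$ and at $y'$. Indeed this type is determined by the common sign of the $\theta_{e_i}$, which is unchanged by $W$.
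\end{proof}

\begin{lemma}\label{l:diagram}
Let $g$ be an automorphism of the Coxeter diagram, and $\gamma$ an automorphism of $H$ with $\gamma(T_{s_\al})=T_{s_{g\al}}$ for $\al\in\Pi$. If some $\Ad(u)\circ\gamma$, $u\in H^\times$, is the identity on $H_W$, then $g=1$ or $g=-w_0$ on $\Pi$.
\end{lemma}

\begin{proof}
In case (A$_\bq$), specialize $\bq=2$. For $I\subset\Pi$, let $M_I$ be the $H_W$-module induced from the character $T_{s_\al}\mapsto q_\al$, $\al\in I$, of the parabolic subalgebra. By \eqref{e:onedim} and parabolic induction, $M_I$ extends to $H$. The hypothesis then gives $M_I\cong M_{gI}$.

By the Mackey formula, $\dim\Hom(M_I,M_{I'})=|W_I\backslash W/W_{I'}|$ for all parameters. So the permutation characters of $W$ on $W/W_I$ and $W/W_{gI}$ agree. A Coxeter element of $W_I$ therefore lies in a conjugate of $W_{gI}$, and the two subgroups are conjugate.

Taking $|I|=1$ excludes the nontrivial $g$ in types $F_4$ and $I_2(2m)$. Taking $I$ of type $A_{2m-1}$ excludes them in type $D_{2m}$. In the remaining types every diagram automorphism is $1$ or $-w_0$.
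\end{proof}

\section{Valuations}

In this section we are in case (G) or (A), and $r=\dim Y$.

\subsection{Orders of volume forms}
A \emph{divisorial} valuation of $F$ or $K$ is one of the form $v=c\ord_E$, where $c\in\bQ_{>0}$ and $E$ is a prime divisor on a normal model. For a nonzero rational $r$-form $\eta$, put $\ell_v(\eta)=c(1+\ord_E\eta)$. Divisorial valuations restrict and extend between $K$ and $F$, and by the Hurwitz formula this does not change $\ell_v(\eta)$. For algebraically independent $f_1,\dots,f_r\in F$ we have
\begin{equation}\label{e:dlog}
\ell_v(d\log f_1\wedge\dots\wedge d\log f_r)\ge0.
\end{equation}
Equality holds exactly when $v$ is \emph{monomial} in the $f_i$, meaning that the value of a polynomial in the $f_i$ is the least value of its terms. To see this, make a monomial change of variables so that $v(f_i)=0$ for $i\ge2$. The form then has at most a simple pole along $E$, with residue $\ord_E(f_1)\,d\log\bar f_2\wedge\dots\wedge d\log\bar f_r$.

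Let $\eta_Y$ be a translation invariant volume form on $Y$. For $c\in\bR$ define
\[L_c(v)=\ell_v(\eta_Y)+\tfrac12v(\Delta)-c\,v(D).\]
Since $\sd$ is the different, $\Delta\,\eta_Y^{\otimes2}$ descends to a bicanonical form on $\Spec Z$ without zeros or poles. Such a form is unique up to $Z^\times$. Hence $L_c(v)$ depends only on $v|_K$. Moreover, if $\phi$ is an automorphism of $Z$ with $\phi(D)=z_2D$, $z_2\in Z^\times$, then there is $z_1\in Z^\times$ with
\begin{equation}\label{e:inv}
L_c(v\circ\phi)=L_c(v)+\tfrac12v(z_1)-c\,v(z_2)\qquad\text{for all }v.
\end{equation}

\subsection{An inequality for root systems}
Suppose we are in case (G) and $R$ spans $V$. For a divisorial $v$ and $\tau\in\bR$, put
\[V_\tau=\{\om\in V_\bC:\ v(\om-c)\ge\tau\text{ for some }c\in\bC\}.\]
For $\tau>0$ the constant $c$ is unique and linear in $\om$. Choose $y\in Y$ such that $c=\om(y)$ for all these $\om$. Let $p_\tau$ and $p^0_\tau$ be the numbers of $\al\in R\cap V_\tau$ with $\al(y)=k_\al$ and with $\al(y)=0$, respectively. Then
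\begin{equation}\label{e:vD}
v(D)=\int_0^\infty p_\tau\,d\tau-\int_{-\infty}^0|R\setminus V_\tau|\,d\tau,
\end{equation}
and the same formula with $p_\tau^0$ gives $v(\Delta)$. Apply \eqref{e:dlog} to $f_i=\om_i-\om_i(y)$, where $\om_i$ is a basis adapted to the flag $V_\tau$. This gives
\begin{equation}\label{e:veta}
\ell_v(\eta_Y)\ge\sum_iv(f_i)=\int_0^\infty\dim V_\tau\,d\tau-\int_{-\infty}^0\codim V_\tau\,d\tau.
\end{equation}

If $R$ is irreducible and $\sh=|R|/r$, the orthogonal projections onto the lines $\bC\al$, $\al\in R$, add up to $\sh\cdot\mathrm{Id}$. Taking the trace against the orthogonal projection onto a subspace $U\subset V_\bC$, we get
\begin{equation}\label{e:cox}
|R\cap U|\le\sh\dim U.
\end{equation}
Equality forces each root to lie in $U$ or $U^\perp$, so it holds only for $U=0$ and $U=V_\bC$.

\begin{lemma}\label{l:ineq}
Let $R$ be a root system of rank $r$, possibly reducible, that satisfies \eqref{e:cox} for some $\sh>0$ and all $U$. Let $k$ be $W$-invariant and $y\in V_\bC^\vee$. If $p$ roots satisfy $\al(y)=k_\al$ and $p^0$ roots satisfy $\al(y)=0$, then
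\[\left(\tfrac12+\tfrac1\sh\right)p\le r+\tfrac12p^0.\]
\end{lemma}

\begin{proof}
We may assume that $R$ spans $V$. Then $\Spec Z$ is an affine space with volume form $\eta=\sd\,\eta_Y$. The log canonical threshold $\lct_x(f)$ of $0\ne f\in Z$ is the infimum of $\ell_v(\eta)/v(f)$ over the divisorial $v$ whose center contains $x$. We use Varchenko's semicontinuity theorem \cite[Theorem 3.1]{DK}: if $f_\tau$ and $x_\tau$ depend polynomially on $\tau\in\bC$, then $\lct_{x_\tau}(f_\tau)\ge\lct_{x_0}(f_0)$ for $\tau$ near $0$.

If $v\ge0$ on $A$, then \eqref{e:vD}--\eqref{e:cox} give $v(\Delta)\le\sh\,\ell_v(\eta_Y)$. So $\lct_x(\Delta)\ge\frac12+\frac1\sh$ for every $x$. Write $D_k$ for $D$, and take $f_\tau=D_{\tau k}$ and $x_\tau=\pi(\tau y)$. Then $f_0=\Delta$, and for $\tau\neq0$ a dilation identifies $(f_\tau,x_\tau)$ with $(D_k,\pi(y))$, up to a scalar. Hence $\lct_{\pi(y)}(D_k)\ge\frac12+\frac1\sh$. For the order of vanishing $v$ at $y$ we have $\ell_v(\eta)=r+\frac12p^0$ and $v(D_k)=p$.
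\end{proof}

This should be compared with the inequality $p\le p^0+r$ of Heckman and Opdam \cite{HO}, which we do not use.

\subsection{Distinguished valuations}

\begin{proposition}\label{p:deg}
In case (G), with $R$ irreducible and spanning $V$, every automorphism $\phi$ of $\bH$ preserves the degree on $Z$.
\end{proposition}

\begin{proof}
Let $c=\frac12+\frac1\sh$. By \eqref{e:vD} and \eqref{e:veta},
\[L_c(v)\ge\int_0^\infty\left(\dim V_\tau+\tfrac12p^0_\tau-c\,p_\tau\right)d\tau+\int_{-\infty}^0\left(\dim V_\tau-\tfrac1\sh|R\cap V_\tau|\right)d\tau.\]
The first integrand is nonnegative by Lemma \ref{l:ineq} for the subsystem $R\cap V_\tau$, and the second by \eqref{e:cox}.

Suppose $L_c(v)=0$ and $v(D)=-|R|$. Then $V_\tau$ is $0$ or $V_\bC$ for every $\tau<0$, and the value $0$ occurs. So $v$ takes one negative value on all of $V_\bC\setminus\{0\}$. Equality holds in \eqref{e:dlog}, so $v$ is a multiple of $-\deg$, and the value of $v(D)$ gives $v=-\deg$. Conversely $-\deg$ satisfies both conditions. Since $Z^\times=\bC^\times$, they are invariant under $\phi$ by \eqref{e:disc} and \eqref{e:inv}.
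\end{proof}

In case (A), the divisorial valuations that are monomial in a basis of $X$ are
\[v_\zeta\Big(\sum c_x\theta_x\Big)=-\max\{\langle x,\zeta\rangle:c_x\neq0\},\qquad 0\neq\zeta\in X^\vee_\bQ.\]

\begin{proposition}\label{p:toric}
In case (A), every automorphism $\phi$ of $\CH$ permutes the valuations $v_\zeta|_K$.
\end{proposition}

\begin{proof}
Let $\sh$ be the largest Coxeter number of a component of $R$. For $v$ divisorial and $\tau>0$, let $X_\tau$ be the set of $x\in X$ with $v(\theta_x-c)\ge\tau$ for some $c\in\bC^\times$. This is a subgroup. It is saturated, because at most one linear factor of $\theta_x^m-c$ has positive value. Choose $y\in Y$ with $c=\theta_x(y)$ for all such $x$. Let $p_\tau$ and $p_\tau^0$ count the $\al\in R\cap X_\tau$ with $n_\al(y)=0$ and with $d_\al(y)=0$.

Take a basis $x_i$ of $X$ adapted to the $X_\tau$. Apply \eqref{e:dlog} to $f_i=\theta_{x_i}-\theta_{x_i}(y)$ if $x_i$ lies in some $X_\tau$, and $f_i=\theta_{x_i}$ otherwise. We get $\ell_v(\eta_Y)\ge\int_0^\infty\rk X_\tau\,d\tau$. As polynomials in $\theta_\al$, both $n_\al$ and $d_\al$ have the same degree and have simple nonzero roots. So $v(D/\Delta)=\int_0^\infty(p_\tau-p^0_\tau)\,d\tau$, and
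\[L_{1/2}(v)\ge\int_0^\infty\left(\rk X_\tau+\tfrac12p^0_\tau-\tfrac12p_\tau\right)d\tau.\]

Let $y=y_u\exp\xi$ be the polar decomposition. The roots in $X_\tau$ whose reflections fix $y_u$ form a subsystem $R'$. On $R'$ put $k_\al=\log q_\al$ for nonspecial $\al$. For special $\al$ put $k_\al=\log a_\al$ or $\log b_\al$, according as $\theta_\al(y_u)=1$ or $-1$. This function is invariant under the Weyl group of $R'$, and $p_\tau,p^0_\tau$ are the numbers of Lemma \ref{l:ineq} for $(R',k,\xi)$. So the integrand is at least $p_\tau/\sh$, and it is at least $\rk X_\tau$ if $p_\tau=0$. It is therefore positive unless $X_\tau=0$.

It follows that $L_{1/2}(v)\ge0$, with equality exactly for the $v_\zeta$. By \eqref{e:inv}, $L_{1/2}(v\circ\phi)=L_{1/2}(v)+\frac12v(z)$ for some $z\in Z^\times$. Then $z$ is a monomial with $v_\zeta(z)\ge0$ for all $\zeta$, so it is constant. Thus $L_{1/2}$ is $\phi$-invariant.
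\end{proof}

\section{Star operations: the graded affine Hecke algebra}

In this section $R$ is irreducible and spans $V$. Rescaling the roots and $k$ together does not change $\bH$, so we assume $\langle\al,\al\rangle=2$ for all $\al$, and identify $\al^\vee$ with $\al$.

\subsection{Linear automorphisms}
For $\om\in V_\bC$ put
\[P_\om=\tfrac12\sum_{\beta>0}k_\beta\langle\om,\beta\rangle t_{s_\beta},\qquad\wti\om=\om-P_\om.\]
The algebra $\bH$ is generated by $\bC[W]$ and the $\wti\om$, with the defining relations
\[t_w\wti\om\,t_w^{-1}=\wti{w\om},\qquad[\wti\om_1,\wti\om_2]=\mathsf C(\om_1,\om_2):=-[P_{\om_1},P_{\om_2}],\]
see \cite{Dr,RS,BCT}. For real $k$ and $\om\in V$ we have $\wti\om^\bullet=\wti\om$ and $\wti\om^\star=-\wti\om$.

Let $N$ be the normalizer of $W$ in $GL(V_\bC)$. Modulo $W$, each $g\in N$ has the form $\la g_0$, with $\la\in\bC^\times$ and $g_0$ an isometry of $V$ that permutes $\Pi$.

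\begin{definition}
Let $g\in N$ and let $\ep:W\to\{\pm1\}$ be a character. Suppose that the map $t_w\mapsto\ep(w)t_{gwg^{-1}}$ takes $\mathsf C(\om_1,\om_2)$ to $\mathsf C(g\om_1,g\om_2)$ for all $\om_1,\om_2$. It then extends by $\wti\om\mapsto\wti{g\om}$ to an automorphism $\gamma_{g,\ep}$ of $\bH$, which we call \emph{linear}. The linear automorphisms form a group $\mathcal L$, containing $W$ as the $\gamma_{w,1}=\Ad(t_w)$.
\end{definition}

Call $\bH$ \emph{degenerate} if the reflections $s_\al$ with $k_\al\ne0$ commute with each other. This happens when $k=0$, in type $A_1$, and in type $B_r$ when $k$ vanishes on the roots proportional to $e_i\pm e_j$ (for $r=2$, on either orbit). In these cases $\mathsf C=0$ and $\bH\cong S(V_\bC)\rtimes W$.

\subsection{The action on the center}

\begin{lemma}\label{l:lift}
An automorphism of $Z$ that preserves $\bC^\times\Delta$ is induced by an element of $N$. A derivation of $Z$ that is homogeneous of negative degree and kills $\Delta$ is zero.
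\end{lemma}

\begin{proof}
The fundamental group of $Y\setminus\{\Delta=0\}$ is generated by small loops around the hyperplanes. So the covering $\pi$ of $\Spec Z\setminus\{\Delta=0\}$ corresponds to the normal subgroup generated by the squares of small loops around the components of $\Delta=0$. This subgroup is preserved by the automorphism. Hence the automorphism lifts to $F$, normalizing $W$, and the lift preserves the integral closure $A$ of $Z$. It permutes the prime factors $\al$ of $\Delta$ up to scalars, so it is linear.

A derivation as in the statement is locally nilpotent. Its exponential fixes $\Delta$, so it is graded by the first part. This forces the derivation to vanish.
\end{proof}

Let $\nabla_\al$ be the derivative in the direction $\al^\vee$, and write $D_k$ for $D$.

\begin{lemma}\label{l:unip}
Let $\psi=1+\psi_1+\psi_2+\cdots$ be an automorphism of $Z$, with $\psi_i$ homogeneous of degree $-i$. Suppose that $\psi(D_k)=D_{k'}$ for $W$-invariant functions $k,k'$, and put $f_\al=k_\al^2-k_\al'^2$.
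\begin{enumerate}
\item We have $\psi_1=0$ and $\psi_2=\frac14\sum_{\al>0}f_\al\,\al^{-1}\nabla_\al$. If $f=0$, then $\psi=1$.
\item If $\al$ lies in a parabolic subsystem of type $A_2$, then $f_\al=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first nonzero $\psi_i$ is a derivation. We have
\[D_k=\prod_{\al>0}(k_\al^2-\al^2)=\Delta-\Delta\sum_{\al>0}k_\al^2\al^{-2}+(\text{terms of lower degree}).\]
Lemma \ref{l:lift} now gives $\psi_1=0$, and $\psi=1$ if $f=0$. Also $\psi_2\Delta=\Delta\sum_{\al>0} f_\al\al^{-2}$.

The operator $\xi=\frac14\sum_{\al>0} f_\al\al^{-1}\nabla_\al$ is a derivation of $Z$ of degree $-2$, and
\[\xi\Delta/\Delta=\tfrac12\sum_{\al,\beta>0}f_\al\frac{\langle\al,\beta\rangle}{\al\beta}.\]
The terms with $\al\ne\beta$ add up to a $W$-invariant function. Its product with $\sd$ is a skew-invariant polynomial of degree less than $\deg\sd$, hence zero. So $\xi\Delta=\psi_2\Delta$, and $\xi=\psi_2$ by Lemma \ref{l:lift}.

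(2) For $\tau\neq0$, the map $\sum\tau^i\psi_i$ is the conjugate of $\psi$ by a dilation, and it takes $D_{\tau k}$ to $D_{\tau k'}$. Let $\Psi_\tau$ be the corresponding automorphism of $\Spec Z$.

Choose $y_0\in Y$ whose stabilizer is the given $S_3$. Use coordinates $y_1+y_2+y_3=0$ on the plane of the subsystem. The functions $x_2=\sum y_i^2$ and $x_3=y_1y_2y_3$, with linear coordinates on the fixed space of $S_3$, are local coordinates on $\Spec Z$ at $\pi(y_0)$. Near this point and for small $\tau$, the function $D_{\tau k}$ is a unit times
\[54x_3^2-\left(x_2-\tfrac12\tau^2k_\al^2\right)\left(x_2-2\tau^2k_\al^2\right)^2.\]
So the singular locus of $D_{\tau k}=0$ is given by $x_3=0$, $x_2=2\tau^2k_\al^2$.

The map $\Psi_\tau$ takes singular points of $D_{\tau k'}=0$ to singular points of $D_{\tau k}=0$. By (1), $x_2\circ\Psi_\tau=x_2+\tau^2\xi x_2+O(\tau^3)$. At $y_0$ only the three positive roots of the subsystem contribute to $\xi x_2$, and they give $\frac32f_\al$. Evaluating at singular points that tend to $\pi(y_0)$, we find $2k_\al^2=2k_\al'^2+\frac32f_\al$. Hence $f_\al=0$.
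\end{proof}

\subsection{Classification of automorphisms}

\begin{theorem}\label{t:graded}
Let $R$ be irreducible and spanning, and let $k$ be complex.
\begin{enumerate}
\item Every automorphism of $\bH$ equals $\Ad(u)\circ\gamma$ with $u\in\bH^\times$ and $\gamma\in\mathcal L$. Moreover $\Out(\bH)\cong\mathcal L/W$.
\item The automorphism $\Ad(u)\circ\gamma$ is filtered if and only if $u\in\bC[W]$.
\item The group $\Out(\bH)$ is finite if and only if $\bH$ is not degenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\bH$ is degenerate, we may assume $k=0$. Then every pair $(g,\ep)$ defines an element of $\mathcal L$.

We start with the central automorphisms. As $Z$ is factorial, Proposition \ref{p:outcent} indexes their classes by the characters $\ep$ of $W$ that are constant on $\{s_\al:k_\al\ne0\}$. The class of $\ep$ is the sum of the $\frac12\fp_j$ over the orbits on which $\ep=-1$. For such $\ep$ the map $\gamma_{1,\ep}$ is defined, and it is central by \eqref{e:disc} and Lemma \ref{l:unip}(1).

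Write $\gamma_{1,\ep}=\Ad(u)$ with $u\in GL_K(F)$. Then $u$ maps $K$ onto the $\ep$-eigenspace of the $t_w$ in $F$. By \eqref{e:poly}, this eigenspace contains the product $\sn_\ep$ of the $\sn_j$ over the orbits on which $\ep=-1$. After scaling, $uA=\bH\cdot\sn_\ep=\sn_\ep A$. So $\gamma_{1,\ep}$ represents the class of $\ep$.

An inner $\gamma_{g,\ep}$ acts trivially on $\gr Z$, so $g\in W$, and then $\ep=1$ by what we just proved. Thus $\mathcal L/W$ embeds in $\Out(\bH)$.

Now let $\phi$ be any automorphism. By Proposition \ref{p:deg} it induces a graded automorphism of $Z$, which preserves $\bC^\times\Delta$ by \eqref{e:disc}. By Lemma \ref{l:lift} this graded automorphism comes from some $g=\la g_0\in N$. It suffices to find $\ep$ such that $\gamma_{g,\ep}$ is defined, for then $\gamma_{g,\ep}^{-1}\phi$ is central by Lemma \ref{l:unip}(1). This settles the degenerate case. In the other cases we use that $\psi=g^{-1}\phi|_Z$ satisfies the hypotheses of Lemma \ref{l:unip}, with $k'_\al=\la k_{g_0\al}$.

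\smallskip
\emph{Rank at least $3$, and type $A_2$.} Outside type $B_r$, every root lies in a parabolic subsystem of type $A_2$, so $k'^2=k^2$ by Lemma \ref{l:unip}(2). In type $B_r$ we have $g_0=1$, and $k\neq0$ on the subsystems $A_2$. So $\la^2=1$, and again $k'^2=k^2$. In all these cases $\la^4=1$. Choose $\ep$ with $\ep(s_\al)k_\al=k'_\al$. Then $t_w\mapsto\ep(w)t_{gwg^{-1}}$ takes $P_\om$ to $P_{g\om}$, so $\gamma_{g,\ep}$ is defined.

\smallskip
\emph{Type $I_2(m)$, $m\ge4$.} Here $\mathsf C(\om_1,\om_2)$ is $\det(\om_1,\om_2)$ times a fixed combination of rotations. So $\gamma_{\varrho,1}$ is defined for the rotation $\varrho$ through $\pi/m$. Since $N=\bC^\times W\langle\varrho\rangle$, we may assume $g=\la$.

Let $\Omega(y)=\langle y,y\rangle-\frac12\sum_{\al>0}k_\al^2$. Lemma \ref{l:unip}(1) gives $\phi(\Omega)=\la^2\Omega$. So multiplication by $\la^2$ permutes the values of $\Omega$ on the one-dimensional modules. By \eqref{e:onedim} these modules have weights $\frac12\sum_{\al>0}\ep(s_\al)k_\al\al$, and the values are
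\[\tfrac14\sum_{\al,\beta>0,\ \al\ne\beta}\ep(s_\al s_\beta)k_\al k_\beta\langle\al,\beta\rangle.\]
For $I_2(l)$ with $k\equiv1$ and $\ep=1$, this sum is $c_l=\frac12(\sin^{-2}(\pi/2l)-l)$. We have $c_2=0$ and $c_l>0$ for $l\ge3$.

If $m$ is odd, the only value is $c_mk^2\neq0$, so $\la^2=1$. If $m=2l$, the values are
\[c_l(k_1^2+k_2^2)\pm2\langle\rho_1,\rho_2\rangle k_1k_2,\]
and by nondegeneracy they are not both zero. So either $\la^2=1$, or $\la^2=-1$ and $c_l(k_1^2+k_2^2)=0$.

If $\la^2=1$, take $\ep=1$. Otherwise write $\mathsf C=k_1^2\mathsf C_{11}+k_2^2\mathsf C_{22}+k_1k_2\mathsf C_{12}$. The positive roots in the two orbits differ by a rotation, so $\mathsf C_{11}=\mathsf C_{22}$, and both vanish if $l=2$. Hence $\mathsf C=k_1k_2\mathsf C_{12}$, and we take $\ep$ nontrivial on exactly one orbit.

\smallskip
This proves (1). It also proves (3), since $\la^4=1$ in every nondegenerate case.

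For (2), linear automorphisms are filtered, so suppose that $\phi=\Ad(u)$ is filtered. Let $u'$ and $u''$ be the symbols of $u$ and $u^{-1}$ in $\gr\bH=S(V_\bC)\rtimes W$. Then $u'x=(\gr\phi)(x)\,u'$ for all $x\in\gr\bH$. If $u'u''=0$, then $u'(\gr\bH)u''=0$, which is impossible in a prime ring. So $\deg u+\deg u^{-1}=0$, and $u\in\bC[W]$. The converse is clear.
\end{proof}

\begin{example}
Let $k$ be real and nowhere zero. In rank at least $3$ and in type $A_2$, the group $\Out(\bH)$ is the product of $\{1,\gamma_{1,\mathsf{sgn}}\}$ and the group of Coxeter diagram automorphisms that preserve $k^2$. It has order $8$ in type $B_2$, and order $4$ in the remaining dihedral types.
\end{example}

\subsection{Classification of star operations}
Let $e_\sigma$, $\sigma\in\widehat W$, be the primitive central idempotents of $\bC[W]$.

\begin{theorem}\label{t:graded-star}
Let $R$ be irreducible and spanning, and let $k$ be real. Every star operation of $\bH$ is an inner twist of $\gamma\circ\bullet$ for some $\gamma\in\mathcal L$. If $\bH$ is not degenerate, then the following hold.
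\begin{enumerate}
\item The normalized star operations are exactly the inner twists of $\bullet$ and $\star$ listed in Corollary \ref{c:conj}.
\item The admissible ones are those with $u=\sum c_\sigma e_\sigma$, where $c_\sigma\in\bR^\times$ and $c_{\mathsf{triv}}=1$.
\item Under conjugation by admissible automorphisms, the admissible star operations form $2^{|\widehat W|-1}$ classes if $-1\in W$, and $2^{|\widehat W|}$ classes otherwise.
\end{enumerate}
If $\bH$ is degenerate, every normalized star operation is conjugate, by some $\gamma_{\mu,1}$ with $\mu\in\bC^\times$, to one of the inner twists of $\bullet$ in Corollary \ref{c:conj}.
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{t:graded} for $\kappa\circ\bullet$.

Let $\Ad(u)\circ\gamma_{g,\ep}$ be an automorphism that fixes $W$, with $g=\la g_0$. A one-dimensional module with trivial $W$-action shows that $\ep=1$. Lemma \ref{l:diagram} then gives $g\in\bC^\times W$, so we may take $g=\la$, and $\la^2\mathsf C=\mathsf C$.

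In the nondegenerate case $\mathsf C\ne0$, because $\mathcal L$ is finite. So $\la=\pm1$. Since $\gamma_{-1,1}\circ\bullet=\star$, a normalized $\kappa$ agrees on $Z$ with $\bullet$ or with $\star$. This proves (1), and (2) follows from Theorem \ref{t:graded}(2).

The same argument shows that the admissible automorphisms are the $\Ad(v)\circ\gamma_{\pm1,1}$ with $v=\sum v_\sigma e_\sigma$ invertible. Conjugation by one of them preserves each of the two families in (2), and multiplies $c_\sigma$ by $|v_\sigma/v_{\mathsf{triv}}|^2$. The two families coincide if $-1\in W$. Otherwise they differ on $Z$. This proves (3).

In the degenerate case, $\kappa^2=1$ forces $|\la|=1$. Conjugation by $\gamma_{\mu,1}$ replaces $\la$ by $\la\mu/\bar\mu$, so we can arrange $\la=1$.
\end{proof}

\section{Star operations: the affine Hecke algebra}

In this section $R$ is irreducible, $X$ is arbitrary, and $\CH$ is not degenerate.

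\subsection{Monomial automorphisms}
Let $\Gamma$ be the group of automorphisms $\theta_x\mapsto\chi(x)\theta_{gx}$ of $A$ of the following kind. The map $g$ is an automorphism of the based root datum. The map $\chi$ is a homomorphism from $X$ to the units of the ground ring, and $\chi(\al)=1$ for all roots, except that $\chi(\al)=-1$ is allowed for the special roots when $a=b^{\pm1}$.

Each element of $\Gamma$ extends to $\CH$ by $T_{s_\al}\mapsto T_{s_{g\al}}$, with one modification. If $a=b^{-1}\neq1$ and $\al$ is special, we send $T_{s_\al}$ to $\chi(\al)T_{s_\al}$. This respects \eqref{e:rel}, because in that case $q_\al=1$ and $q_\al-n_\al/d_\al$ is odd in $\theta_\al$.

Let $X^+$ be the monoid of dominant weights. The orbit sums $m_\la=\sum_{x\in W\la}\theta_x$, $\la\in X^+$, form a basis of $Z$, so $\Gamma$ acts faithfully on $Z$. Write $\mu<\la$ if $\la-\mu$ is a nonzero combination of simple roots with nonnegative rational coefficients.

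\subsection{The action on the center}
In this subsection we are in case (A), and $\phi$ is an automorphism of $\CH$.

\begin{lemma}\label{l:lead}
There are an automorphism $g$ of the based root datum and a character $\chi$ of $X$ such that
\[\phi(m_\la)\in\chi(\la)\,m_{g\la}+\sum_{\mu<g\la}\bC\,m_\mu\qquad\text{for all }\la\in X^+.\]
\end{lemma}

\begin{proof}
Let $\mathcal C\subset X^\vee_\bQ$ be the dominant cone. For $\zeta\in\mathcal C$ we have
\[-v_\zeta\Big(\sum c_\mu m_\mu\Big)=\max\{\langle\mu,\zeta\rangle:c_\mu\ne0\}.\]
By Proposition \ref{p:toric} there is a bijection $\hat\phi$ of $\mathcal C$, fixing $0$, with $v_\zeta\circ\phi=v_{\hat\phi\zeta}$ on $K$.

View weights as functions on $\mathcal C$. Then $\la\circ\hat\phi$ is the maximum of the $\mu$ that occur in $\phi(m_\la)$. Likewise each $\mu\circ\hat\phi^{-1}$ is a maximum of finitely many linear functions. So $\la=\max_\mu\mu\circ\hat\phi^{-1}$ is a maximum of finitely many linear functions, and it must equal one of them. Hence $\la\circ\hat\phi=\mu$ for some $\mu$ occurring in $\phi(m_\la)$. Call this weight $g\la$. All the other weights that occur are smaller.

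The map $g$ is an additive bijection of $X^+$, so it extends to $X$. The leading coefficient $\chi$ is multiplicative, because $m_\la m_\mu$ is $m_{\la+\mu}$ plus lower terms.

The transpose of $g$ is $\hat\phi$, which preserves $\mathcal C$. So $g$ preserves the cone spanned by $\Pi$, and it permutes $\Pi$ because roots are primitive. Dually, $\hat\phi$ permutes the rays of the simple coroots. For simple $\al,\beta$ we have $\langle\al,\beta^\vee\rangle>0$ only if $\al=\beta$. Therefore $\hat\phi((g\al)^\vee)=\al^\vee$.
\end{proof}

\begin{proposition}\label{p:center}
The restriction of $\phi$ to $Z$ is given by an element of $\Gamma$.
\end{proposition}

\begin{proof}
Composing with an element of $\Gamma$, we may assume $g=1$ in Lemma \ref{l:lead}. Then $\phi$ preserves every $v_\zeta$, so the unit in \eqref{e:disc} is a constant. We first determine $\chi$ on the roots.

Fix $\al\in\Pi$ and put $s=s_\al$. Choose $\zeta\in\mathcal C$ that vanishes on $\al$ and on no other simple root. Let $\ini(f)$ be the sum of the terms $c_x\theta_x$ of $f$ for which $\langle x,\zeta\rangle$ is maximal. Thus $\ini(m_\la)$ is the sum over the orbit $\{\la,s\la\}$. The rule $\ini(f)\mapsto\ini(\phi f)$ defines an automorphism $\bar\phi$ of the algebra spanned by the $\ini(m_\la)$, and of its fraction field.

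By Lemma \ref{l:lead}, $\bar\phi(\ini m_\la)-\chi(\la)\ini m_\la$ involves only dominant weights $\la-i\al$ with $i\geq1$. It is therefore zero if $\langle\la,\al^\vee\rangle\le1$. Now $\ini(D)$ is a constant times $\theta_\mu n_\al n_{-\al}$, with $\mu$ dominant and $s\mu=\mu$. So $\bar\phi$ multiplies $n_\al n_{-\al}$ by a constant.

Suppose $\al$ is not special. Choose $\la\in X^+$ with $\langle\la,\al^\vee\rangle=1$, and put
\[x=(\ini m_\la)^2/\theta_{2\la-\al}=\theta_\al+2+\theta_{-\al}.\]
Then $\bar\phi(x)=\chi(\al)x$ and $n_\al n_{-\al}=(q_\al+1)^2-q_\al x$. Hence $\chi(\al)=1$.

Suppose $\al=e_r$ is special. Choose $\la\in X^+$ with $\langle\la,\al^\vee\rangle=2$, and put
\[x=\ini(m_\la)/\theta_{\la-\al}=\theta_\al+\theta_{-\al}.\]
Then $\bar\phi(x)-\chi(\al)x$ is constant, and $n_\al n_{-\al}=(a^2+1-ax)(b^2+1+bx)$. The two roots of this quadratic are distinct. Either both are fixed and $\chi(\al)=1$, or they are exchanged and $\chi(\al)=-1$.

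In the second case we must show that $a=b^{\pm1}$. By nondegeneracy we may assume $r\ge2$ and $q\ne1$. Let $D_a,D_b$ be the two prime factors of $D$ attached to the special roots. The map $\phi$ permutes the $\fp_j$, and the initial forms show that it exchanges the divisors of $D_a$ and $D_b$.

The only dominant weight below $e_1$ is $0$. So the element $f=\sum_i(\theta_{e_i}+\theta_{-e_i})$ satisfies $\phi(f)=-f+\text{const}$. Put $S_\pm=\sum_{i=0}^{r-1}q^{\pm i}$. By \eqref{e:onedim}, the values of $f$ on the one-dimensional modules killed by $D_a$ are $a^{\pm1}S_++a^{\mp1}S_-$. On those killed by $D_b$ they are $-(b^{\pm1}S_++b^{\mp1}S_-)$. These two sets of values are exchanged by a reflection, so they have the same diameter. Since $S_+\ne S_-$, we get $|a-a^{-1}|=|b-b^{-1}|$, as required.

Thus $\chi$ defines an element of $\Gamma$. After composing with its inverse, we have $\chi=1$ and $\phi(D)=D$. Filter $Z$ by $\deg m_\la=\langle\la,2\rho^\vee\rangle\ge0$, where $2\rho^\vee$ is the sum of the positive coroots. Then $\gr Z=\bC[X^+]$, and $\phi-1$ strictly lowers the degree.

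If $\phi\ne1$ on $Z$, the leading part of $\phi-1$ is a nonzero derivation of $\bC[X^+]$ of negative degree. It is locally nilpotent, and it kills the symbol of $D$, which is a multiple of $\theta_\mu$ for a strictly dominant $\mu$. The kernel of a locally nilpotent derivation of a domain contains all divisors of its nonzero elements. Every $\theta_\la$, $\la\in X^+$, divides a power of $\theta_\mu$. So the derivation is zero, a contradiction.
\end{proof}

\subsection{Classification of automorphisms}

\begin{theorem}\label{t:affine}
In cases (A) and (A$_\bq$), let $R$ be irreducible and $\CH$ nondegenerate. Every automorphism of $\CH$ is the product of an inner automorphism and one that preserves $A$, and
\[\Out(\CH)\cong(\mathcal D/\dv K^\times)\rtimes\Gamma.\]
This group is finite if the root datum is semisimple.
\end{theorem}

\begin{proof}
In case (A), combine Propositions \ref{p:center} and \ref{p:outcent}.

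In case (A$_\bq$), specialize $\phi$ at the real numbers $\bq>1$. The specializations are nondegenerate, so Proposition \ref{p:center} applies to each of them. There are only countably many possible $g$, so one of them occurs infinitely often. Hence $\phi(m_\la)=\chi(\la)m_{g\la}$ for all $\la$, with $\chi(\la)\in\bC[\bq^{\pm1}]$. These coefficients are units because $\phi$ is bijective. They satisfy the conditions defining $\Gamma$ because infinitely many specializations do. Now apply Proposition \ref{p:outcent}.

If the root datum is semisimple, $\Gamma$ is finite. Let $P$ be the weight lattice. Then $\bC[X]^W$ is the ring of invariants of the polynomial ring $\bC[P]^W$ under the finite group $\Hom(P/X,\bC^\times)$. So $Z$ has a finite class group, and this group has finite index in $\mathcal D/\dv K^\times$.
\end{proof}

\begin{remark}\label{r:deg}
Suppose $\CH$ is degenerate, in case (A). Then $\CH=(\CH_1^{\otimes r}\rtimes S_r)\otimes\bC[X^W]$, where $\CH_1$ is the algebra for $X=\bZ\al$. By the Iwahori presentation, $\CH_1$ is the free product of two copies of $\bC\times\bC$, for all positive $a,b$. So $\CH$ is isomorphic to the algebra with all parameters equal to $1$, to which the theorem applies.
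\end{remark}

\subsection{Classification of star operations}

\begin{theorem}\label{t:affine-star}
Keep the hypotheses of Theorem \ref{t:affine}.
\begin{enumerate}
\item Every star operation of $\CH$ is an inner twist of $\gamma\circ\bullet$, where $\gamma$ is a product of an element of $\Gamma$ and an automorphism from Proposition \ref{p:outcent}.
\item Every normalized star operation equals $\Ad(u)\circ\sigma\circ\kappa_0$. Here $\kappa_0$ is $\bullet$ or $\star$, and both $\sigma\in\Gamma$ and $\Ad(u)$, $u\in\CH^\times$, are the identity on $H_W$.
\item If $X=\bZ R$ and there are no special roots, the normalized star operations are exactly those listed in Corollary \ref{c:conj}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{t:affine} for $\phi=\kappa\circ\bullet$. For (2), let $\sigma\in\Gamma$ agree with $\phi$ on $Z$.

We claim that $\sigma$ permutes the $T_{s_\al}$. Otherwise $a=b^{-1}\ne1$, $\chi(e_r)=-1$, $r\ge2$ and $q\ne1$. Since $\phi$ fixes $H_W$, it permutes the central characters of the one-dimensional modules on which each $T_{s_\al}$ acts by $q_\al$. Their weights have $\theta_{e_i-e_{i+1}}=q$, and $\theta_{e_r}=a$ or $-a^{-1}$. But $\sigma$ takes a weight with $\theta_{e_r}=a$ to one with $\theta_{e_r}=-a$. This is not conjugate to a weight of the first kind because of its sign, nor to one of the second kind by \eqref{e:length}. The claim follows.

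By Theorem \ref{t:central}, $\sigma^{-1}\phi$ is inner. By Lemma \ref{l:diagram}, $\sigma$ acts on $\Pi$ as $1$ or as $-w_0$. In the second case replace $\bullet$ by $\star$, which replaces $\sigma$ by $\sigma\delta$. Now $\sigma$ fixes $H_W$, and Theorem \ref{t:central} gives (2).

Under the hypotheses of (3), the only element of $\Gamma$ that fixes $H_W$ is the identity.
\end{proof}

\section{Inner twisting and conjugation}\label{sec:conj}

It is natural to ask whether every star operation of $\bH$ is conjugate, under an automorphism, to a filtered one. We show that this fails in every rank $r\ge2$.

\subsection{A hermitian matrix}
The following matrix, in real variables $x,y$, comes from the work of Parimala and Sridharan on quadratic forms over $\bR[x,y]$, see \cite{Pa}:
\[M=\begin{pmatrix}4+y^2+x^2y^2&\beta\\ \bar\beta&1+x^2y^4\end{pmatrix},\qquad\beta=xy(1+y^2)+iy(1+x^2y^2).\]
It has determinant $4$ and is positive definite at every point.

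\begin{lemma}\label{l:gram}
$M$ is not the Gram matrix of two vectors $p,p'\in\bC[x,y]^m$, for any $m$.
\end{lemma}

\begin{proof}
The Newton polygon of $|p|^2$ is twice that of $p$. So $p=p_0+p_1y+p_2xy$ and $p'=p_0'+p_1'xy^2$, where $p_1,p_2,p'_0,p'_1$ are constant unit vectors. The equation $\langle p,p'\rangle=\beta$ gives
\[\langle p_1,p_0'\rangle=\langle p_2,p'_1\rangle=i,\qquad\langle p_2,p'_0\rangle=\langle p_1,p_1'\rangle=1.\]
By the equality case of the Cauchy--Schwarz inequality, $p'_0=p_2=ip_1'=ip_1=-p'_0$. This is a contradiction.
\end{proof}

\subsection{The counterexample}

\begin{proposition}
Let $R$ be irreducible and spanning, of rank $r\ge2$, and let $k$ be real. Some inner twist of $\star$ is a star operation that is not conjugate, under any automorphism of $\bH$, to a filtered one.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the ring of complex polynomial functions on the real space $iV^\vee$. The principal series $\bH\otimes_A\bC_\nu$, $\nu\in iV^\vee$, with bases $t_w\otimes1$, define a homomorphism $\varpi:\bH\to M_{|W|}(\mathcal P)$. We have
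\[\wti\om\,t_w\otimes1=t_w\big((w^{-1}\om)(\nu)-P_{w^{-1}\om}\big)\otimes1,\]
so $\varpi(\wti\om)$ is skew-hermitian for $\om\in V$. Thus $\varpi$ takes $\star$ to the conjugate transpose.

Choose basic invariants $z_1,\dots,z_r$ that are real on $iV^\vee$. In the block of $\bC[W]$ belonging to the reflection representation, choose matrix units $E_{ij}$ with $E_{ij}^\star=E_{ji}$. Put
\[u=1-E_{11}-E_{22}+\sum_{i,j\le2}M_{ij}(z_1,z_2)E_{ij}.\]
Then $u$ is a unit and $u^\star=u$, so $\kappa=\Ad(u)\circ\star$ is a star operation. After a constant unitary change of basis, $\varpi(u)$ is block diagonal with blocks $M(z_1,z_2)$ and $1$.

Suppose that a conjugate of $\kappa$ is filtered. By Theorem \ref{t:graded}(1) we may assume that the conjugating automorphism is inner, say $\Ad(v)$. By Theorem \ref{t:graded}(2), $vuv^\star\in\bC[W]$. So $\varpi(vuv^\star)$ is a constant positive definite matrix, and $\varpi(u)=G^*G$ for some $G\in GL_{|W|}(\mathcal P)$.

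The entries of $\varpi(u)$ are $W$-invariant. Hence, for $w\in W$, the polynomial matrix $G(w\nu)G(\nu)^{-1}$ takes unitary values. It is bounded, so it is constant, and it equals $1$ at $\nu=0$. Thus $G$ has entries in $\bC[z_1,\dots,z_r]$. Setting $z_3=\dots=z_r=0$ in the identity $\varpi(u)=G^*G$ contradicts Lemma \ref{l:gram}.
\end{proof}

\end{document}
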